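\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{open}{Open Questions}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title{Counting the terms of composite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ and $h$ be complex polynomials, with $h$ not of the form $ax^m+b$. We show that if $g\circ h$ has $\ell$ terms, then $\deg g=O(\ell)$, with an absolute constant. This order is optimal; the previous bound, due to Zannier, was quadratic. For rational functions, we lower the exponential bound of Fuchs and Zannier to a polynomial one.
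\end{abstract}

\section{Introduction}

Substituting one polynomial into another tends to create many terms. We ask how many must survive in $g\circ h$, as a function of $d=\deg g$.

For a pure power, the answer is classical. By a lemma of Haj\'os (1953), a nonzero root of multiplicity $d$ forces at least $d+1$ terms. Hence $h^d$ has that many unless $h$ is a monomial. A general $g$ has $d$ further coefficients with which to cancel terms, and when $h=ax^m+b$, it can cancel all but one. Zannier (2007) showed that for every other $h$,
\[
d\le 2\ell(\ell-1),
\]
where $\ell$ is the number of nonconstant terms of $g\circ h$. This is the first step in his proof of Schinzel's conjecture, which bounds the number of terms of $h$ as well (Zannier 2008). See Fuchs, Mantova \& Zannier (2018) for a far-reaching extension, and Kreso \& Tichy (2015) for a survey. For rational functions, Fuchs \& Zannier (2012) obtained $d\le 2016\cdot5^\ell$. To our knowledge, neither bound has been improved in order, while the standard examples give only linear growth. We close the gap for polynomials and narrow it for rational functions.

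The square in Zannier's bound comes from a Wronskian, through the inequality of Brownawell \& Masser (1986). We replace this tool by the inequality of Tur\'an and Nazarov, whose exponent is linear in the number of terms. The model is Tur\'an's (1947) approach to Fabry's gap theorem. The difficulty is uniformity, since the coefficients of $g$ and $h$ may live on many different scales and $\deg h$ may be huge. Section~\ref{sec:scale} selects a coefficient $g_j$ of $g$ and a scale at which it is nearly dominant, with a comparison function in the spirit of Wiman--Valiron theory. Section~\ref{sec:windows} extracts the terms of $g\circ h$ of degree close to $j\deg h$. Section~\ref{sec:poly} shows that the modulus of the extracted sum imitates $|h|^j$, which varies too much for a sum with few terms.

Rational functions are treated in Section~\ref{sec:rat}, independently of the preceding analysis. Like Fuchs and Zannier, we use a unit equation on the curve $h(x)=h(y)$. The gain comes from measuring both the topology of this curve and the degrees of monomials on it by one Newton polygon. The results are as follows, and the proof is assembled at the end of that section.

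\begin{main}
There is an absolute constant $\delta>0$ with the following properties.
\begin{enumerate}
\item Let $g,h\in\C[x]$ have degrees $d,m\ge1$, with $h$ not of the form $ax^m+b$. For $0<y\le d/2$, the composition $g\circ h$ has at least $\delta y$ terms of degree greater than $(d-y)m$. In particular, if $g\circ h$ has $\ell$ terms, then $d\le 2\ell/\delta$.
\item If $h\in\C[x]$ has degree $m\ge2$ and is not a monomial, then its $k$th iterate has at least $\delta m^{k-2}/2$ terms, for all $k\ge2$.
\item Let $g,h\in\C(x)$ be nonconstant, with $h$ not of the form $\mu(ax^k+bx^{-k})$ for a M\"obius transformation $\mu$. If $g\circ h$ is the quotient of two polynomials, not necessarily coprime, with at most $\ell$ terms each, then $\deg g<4\ell^4$.
\end{enumerate}
\end{main}

Part (i) is optimal up to the value of $\delta$. Part (ii) says that a fixed positive fraction of the coefficients of all iterates is nonzero, whereas the quadratic bound guarantees only about the square root of the degree. The constant $\delta$ is effective but very small, and we do not compute it. We do not claim that the exponent $4$ in (iii) is optimal. Since only finitely many coefficients are involved, all statements carry over to any field of characteristic zero.

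\section{Terms and exponential sums}

\begin{definition}
The \emph{exponents} of a polynomial are the degrees of its nonzero terms. An \emph{exponential sum} is a finite sum $\Phi(u)=\sum_\lambda a_\lambda e^{\lambda u}$ with distinct real $\lambda$ and nonzero $a_\lambda\in\C$. The $\lambda$ are its \emph{frequencies}.
\end{definition}

\begin{remark}\label{rem:normal}
A linear polynomial can be moved from $h$ into $g$ without changing $g\circ h$. In part (i) of the Main Theorem we may thus assume that
\begin{equation}\label{eq:normal}
h\text{ is monic},\qquad h(0)=0,\qquad h\neq x^m.
\end{equation}
\end{remark}

\begin{example}
For $m\ge2$, the polynomial $(x^m+x)^d$ has $d+1$ terms, whose exponents are spaced $m-1$ apart. So both bounds in part (i) have the right order.
\end{example}

We need two results from analysis. The first is Nazarov's (1993) version of Tur\'an's lemma. We write $|E|$ for Lebesgue measure.

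\begin{fact}\label{fact:TN}
Let $\Phi$ be an exponential sum with at most $r$ frequencies, $I$ a segment on a vertical line, and $E\subseteq I$ of positive measure. Then $\sup_I|\Phi|\le(C|I|/|E|)^{r}\sup_E|\Phi|$, with an absolute constant $C$.
\end{fact}

For a bounded continuous $\phi\colon\R\to\R$ and an interval $I$, let $\phi_I$ be the mean of $\phi$ on $I$. The \emph{mean oscillation} on $I$ is the mean of $|\phi-\phi_I|$, and $\|\phi\|_*$ is its supremum over all $I$. For the following, see John \& Nirenberg (1961) and Garnett (1981), Chapter VI.

\begin{fact}\label{fact:BMO}
There is an absolute constant $C_1$ such that the following hold.
\begin{enumerate}
\item If the mean oscillation is at most $\alpha$ on every subinterval of $I$, then the mean of $|\phi-\phi_I|^2$ on $I$ is at most $C_1\alpha^2$.
\item If $\chi$ is bounded and holomorphic on $\Re v\ge0$ and $\phi(t)=\Re\chi(it)$, then $|\chi'(v)|\le C_1\|\phi\|_*/\Re v$ for $\Re v>0$.
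\end{enumerate}
\end{fact}

In Sections~\ref{sec:scale} through \ref{sec:poly}, $g=\sum g_kx^k$ has degree $d\ge1$, the polynomial $h$ has degree $m$ and satisfies \eqref{eq:normal}, and $f=g\circ h$. We use a parameter $\rho>0$ and put $\theta=\rho^8$. The letters $c,C$ and the $O$-notation stand for positive absolute constants, independent of $\rho$, which may change from line to line. We take $\rho$ sufficiently small in terms of these finitely many constants.

\section{Choosing a scale}\label{sec:scale}

We measure the deviation of $h$ from a monomial by
\[
\beta(S)=\max\Bigl\{\Bigl|\frac{xh'(x)}{mh(x)}-1\Bigr| : |h(x)|\ge e^S\Bigr\},\qquad S\in\R.
\]

\begin{lemma}\label{lem:beta}
The function $\beta$ is positive, nonincreasing, and log-convex. It decays exponentially as $S\to\infty$, and $e^S\beta(S)$ is nondecreasing.
\end{lemma}
\begin{proof}
The polynomial $q=xh'/m-h$ is nonzero and of degree less than $m$. This gives positivity and decay. The maximum principle, applied to $q/h$ and to $q$, yields
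\[
e^S\beta(S)=\max_{|h|=e^S}|q|=\max_{|h|\le e^S}|q|.
\]
For every real $\alpha$, the function $\log|q|-\alpha\log|h|$ is subharmonic where $h\ne0$. Log-convexity follows as in the three circles theorem.
\end{proof}

We regularize $\beta$ by setting
\[
\epsilon(S)=\sup_{y>0}y\beta(S+y),\qquad B(S)=\rho^{-2}+d\epsilon(S),\qquad \omega(S)=\min_{y>0}\frac{B(S-y)}{y}.
\]
Suprema and sums preserve log-convexity. Thus $B$ is log-convex, nonincreasing, and nonconstant. It therefore grows at least exponentially as $S\to-\infty$, and the minimum exists.

\begin{lemma}\label{lem:omega}
The function $\omega$ is a decreasing bijection from $\R$ onto $(0,\infty)$, we have $d\beta\le\omega$, and $e^S\omega(S)$ is nondecreasing. Given $S$, let the minimum be attained at $y=D$, and put $b=D\omega(S)$ and $\Omega(s)=D\omega(S+Ds)$. Then $D\ge1$, $\rho^{-2}\le b\le eB(S)$, and
\begin{equation}\label{eq:Omega}
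\Omega(s)\ge be^{-s}\quad(s\in\R),\qquad \Omega(s)\le\frac b{1+s}\quad(s>-1).
\end{equation}
\end{lemma}
\begin{proof}
From $\epsilon(S-y)\ge y\beta(S)$ we get $d\beta\le\omega$. The monotonicity of $e^S\omega(S)$ is inherited from Lemma~\ref{lem:beta}. Taking $y=D(1+s)$ in the definition of $\omega(S+Ds)$ gives the upper bound in \eqref{eq:Omega}.

The function $\log B(S-y)-\log y$ is jointly convex in $(S,y)$, so that $\log\omega$ is convex. A supporting line of $\log\Omega$ at $0$ lies below $\log b-\log(1+s)$ and touches it at $0$. Hence its slope is $-1$, which gives the lower bound in \eqref{eq:Omega}. The two bounds show that $\omega$ is a decreasing bijection.

For $s>0$ we have $e^{-Ds}\le\Omega(s)/b\le1/(1+s)$, whence $D\ge1$. Finally, $b=B(S-D)\ge\rho^{-2}$ and $b/e\le\Omega(1)=D\omega(S+D)\le B(S)$.
\end{proof}

Now we fix a real number $a$ with $d/2\le a<d$. Among the integers $j>a$ with $g_j\ne0$, we choose one that maximizes
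\begin{equation}\label{eq:choice}
\log|g_j|+\int_1^{j-a}\omega^{-1}(\theta y)\,dy.
\end{equation}
We put $S=\omega^{-1}(\theta(j-a))$, take $D$, $b$, $\Omega$ from Lemma~\ref{lem:omega}, and set
\[
J=jD,\qquad N=\lceil b/\rho^3\rceil.
\]
These quantities satisfy
\begin{equation}\label{eq:sizes}
(j-a)D=b/\theta\ge400N,\qquad b/J\le\rho^8,\qquad N/J\le2\rho^5,\qquad J\le dD\le2J.
\end{equation}
Since $b\ge\rho^{-2}$, any fixed power of $b/\rho$ is at most $e^{\rho b}$. We absorb such factors without comment.

In the variable $u$ with $x=e^{Du/m}$, we define
\[
H(u)=e^{-S}h(x),\qquad \gamma_k=\frac{g_ke^{kS}}{g_je^{jS}},\qquad F=\sum_k\gamma_kH^k .
\]
Then $F$ is a constant multiple of $f(x)$. Its frequencies are $Dn/m$, for the exponents $n$ of $f$. Further, let
\[
R(u)=\frac{\log|H(u)|}{D},\qquad L(u)=\frac{H'(u)}{DH(u)}=\frac{xh'(x)}{mh(x)} .
\]
The gradient of $R$ is $\overline L$, and $d\beta\le\omega$ says that
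\begin{equation}\label{eq:L}
dD\,|L(u)-1|\le\Omega(s)\quad\text{whenever }R(u)\ge s.
\end{equation}
In particular, $|L-1|\le2b/J$ where $R>-1/2$. We write $\Lambda=(2\pi i/D)\mathbb Z$.

\begin{lemma}\label{lem:U}
There is a biholomorphic map $U(v)=v+\chi(v)$ from $\{\Re v>-1/2\}$ onto $\{R>-1/2\}$ with $H(U(v))=e^{Dv}$. The function $\chi$ has period $2\pi im/D$ and is bounded on $\Re v\ge0$. Furthermore, the following hold.
\begin{enumerate}
\item $U'=1/(L\circ U)$ and $J|\chi'(v)|\le2b/(1+\Re v)$.
\item $\sum_{0\le\nu<m}\Re U(v+2\pi i\nu/D)$ depends only on $\Re v$.
\item If $|R(u)|\le1/4$ and $t\in\R$, then $JR(u+it)\le JR(u)+Cb\log(1+|t|)$.
\item For $u\in\C$ and $\Delta>0$, we have
$\displaystyle R(u-\Delta)\le\max\{R(u),0\}-\Delta+\frac1{dD}\int_0^\Delta\Omega(-s)\,ds$.
\end{enumerate}
\end{lemma}
\begin{proof}
The region $|h|>e^{S-D/2}$ does not contain $0$, and by \eqref{eq:L} it contains no critical point of $h$. So $h$ is an unramified covering there, totally ramified at infinity, and $w=h^{1/m}=x+O(1)$ maps the region conformally onto the exterior of a disk. The inverse has the form $x=we^{\psi(w)}$, with $\psi$ holomorphic, also at infinity. We take $\chi(v)=S/D+(m/D)\psi(e^{(S+Dv)/m})$.

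(i) follows by differentiating $H(U(v))=e^{Dv}$ and using \eqref{eq:L} and \eqref{eq:Omega}.

(ii) The $m$ values of $U$ correspond to the $m$ roots of $h(x)=e^{S+Dv}$. Since $h$ is monic and $h(0)=0$, their product is $\pm e^{S+Dv}$.

(iii) Write $u=U(v)$. As $|\chi'|\le1/2$, there is a real $y$ with $|y|\le2|t|$ and $\Im U(v+iy)=\Im u+t$. Integrating (i) along the polygon $v$, $v+|y|$, $v+|y|+iy$, $v+iy$ gives
\[
J|\chi(v+iy)-\chi(v)|\le Cb\log(1+|t|).
\]
Thus $u+it$ is within $C(b/J)\log(1+|t|)$ of $U(v+iy)$, where $R$ has the value $R(u)$. The claim follows since $\max\{R,-1/2\}$ is $2$-Lipschitz.

(iv) Let $\varphi(s)=R(u-s)+s$. Wherever $\varphi(s)>0$, \eqref{eq:L} shows that $\varphi'(s)=1-\Re L(u-s)\le\Omega(-s)/(dD)$. We integrate over the last interval before $\Delta$ on which $\varphi$ is positive.
\end{proof}

The choice of $j$ controls the other coefficients of $g$. Let
\[
Y(s)=\frac{\Omega(-s)-b}{\theta}.
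\]
This function is increasing, with $Y(0)=0$. By \eqref{eq:Omega}, we have $Y(s)\ge bs/\theta$ for all $s$, and $Y(s)\le bs/(\theta(1-s))$ for $s<1$. Let $\mathcal I$ be the set of integers $k$ with $|k-j|D\le40N$. They all exceed $a$, by \eqref{eq:sizes}.

\begin{lemma}\label{lem:coeff}
For $k>a$ and $K=(k-j)D$, we have $\log|\gamma_k|\le\int_0^KY^{-1}(z)\,dz$. Furthermore, $\sum_{k\in\mathcal I}|\gamma_k|\le e^{2\rho b}$.
\end{lemma}
\begin{proof}
The maximality of \eqref{eq:choice} gives
\[
\log|\gamma_k|\le\int_{j-a}^{k-a}\bigl(S-\omega^{-1}(\theta y)\bigr)\,dy .
\]
For $y=j-a+z/D$, the integrand equals $DY^{-1}(z)$. This proves the first claim.

For $|z|\le40N$, the two bounds on $Y$ give $|Y^{-1}(z)|\le2\theta|z|/b$. Hence $\log|\gamma_k|\le\theta(40N)^2/b\le\rho b$ for $k\in\mathcal I$, and $\mathcal I$ has at most $80N+1$ elements.
\end{proof}

\section{Windows}\label{sec:windows}

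Let $X$ be a sum of $N$ independent random variables, each uniform on $[-1,1]$, and $\kappa(\zeta)=\mathbb E\,e^{X\zeta}=(\sinh\zeta/\zeta)^N$. For real $\xi,t$ we have $|\sinh(\xi+it)|^2=\sinh^2\xi+\sin^2t$ and $\sin^2t\le t^2/(1+t^2/3)$. It follows that $|\sinh\zeta/\zeta|\le(1+t^2/3)^{-1/2}\cosh\xi$ at $\zeta=\xi+it$, and so
\begin{equation}\label{eq:kappa}
|\kappa(\xi+it)|\le e^{N|\xi|}(1+t^2/3)^{-N/2}.
\end{equation}

For real $\alpha$, the operators $P^+_\alpha$ and $P_\alpha^-$ on exponential sums multiply the term of frequency $\lambda$ by $\Pr(\lambda+X>\alpha)$ and $\Pr(\lambda+X<\alpha)$, respectively. Perron's formula says that for any $\eta>0$
\begin{equation}\label{eq:P}
P_\alpha^\pm\Phi(u)=\pm\frac1{2\pi i}\int_{\Re\zeta=\pm\eta}\Phi(u+\zeta)e^{-\alpha\zeta}\kappa(\zeta)\frac{d\zeta}\zeta .
\end{equation}
For $w\in\{N,4N,7N\}$, we define the \emph{window}
\[
Q_w=1-P^-_{J-w}-P^+_{J+w}.
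\]
It keeps the term of frequency $J$ unchanged, deletes all frequencies outside $(J-8N,J+8N)$, and creates no new ones. On any vertical line of integration,
\begin{equation}\label{eq:Q}
Q_w\Phi(u)=\int\Phi(u+\zeta)M_w(\zeta)\,d\zeta,\qquad M_w(\zeta)=e^{-J\zeta}\kappa(\zeta)\frac{\sinh w\zeta}{\pi i\zeta}.
\end{equation}
The kernel $M_w$ is entire and satisfies
\begin{equation}\label{eq:M}
|M_w(\xi+it)|\le w\,e^{-J\xi+(w+N)|\xi|}(1+t^2/3)^{-N/2}.
\end{equation}
For $|t|\ge\rho/2$ we have $\log(1+t^2/3)\ge c\rho\log(1+|t|)$. As $N\ge b/\rho^3$, this gives for every absolute constant $C_0$
\begin{equation}\label{eq:tails}
\int_{|t|\ge\rho/2}\frac{(1+|t|)^{C_0b}\,dt}{(1+t^2/3)^{N/2}}\le e^{-cb/\rho},\qquad
\int_{\R}\frac{(1+|t|)^{C_0b}\,dt}{(1+t^2/3)^{N/2}}\le e^{C\rho b}.
\end{equation}

We first show that a window sees only the coefficients of $g$ near the $j$th one. Put
\[
\tilde F=\sum_{k\in\mathcal I}\gamma_kH^k,\qquad G(v)=\sum_{k\in\mathcal I}\gamma_ke^{kDv}.
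\]

\begin{lemma}\label{lem:trunc}
If $J|R(u)|\le b/\rho$, then $|Q_wF(u)-Q_w\tilde F(u)|\le e^{-N}$.
\end{lemma}
\begin{proof}
All frequencies of $H^k$ are at most $kD$. Hence $Q_wH^k=0$ if $kD<J-40N$.

Now let $k\le d$ and $K=(k-j)D>40N$. We define $\Delta$ by $\theta Y(\Delta)=K/2$ and apply \eqref{eq:Q} on the line $\Re\zeta=-\Delta$. By Lemma~\ref{lem:U}(iii) and (iv),
\[
\log|H(u-\Delta+it)|^k\le 2b/\rho+Cb\log(1+|t|)-kD\Delta+\int_0^\Delta(b+\theta Y(s))\,ds .
\]
Together with \eqref{eq:M} and \eqref{eq:tails}, this yields
\[
\log|Q_wH^k(u)|\le3b/\rho+\int_0^\Delta\bigl(9N-K+\theta Y(s)\bigr)\,ds.
\]
Put $\mu(s)=\min\{K,Y(s)\}$. Since $Y(\Delta)\ge K$, Lemma~\ref{lem:coeff} says that $\log|\gamma_k|\le\int_0^\Delta(K-\mu)$. On $[0,\Delta]$ we have $\theta Y\le\mu/2$. For $s\ge1/10$, \eqref{eq:sizes} gives $\mu(s)\ge40N$, and then $9N-\mu/2\le-\mu/4$. Therefore
\[
\log|\gamma_kQ_wH^k(u)|\le3b/\rho+\int_0^\Delta\Bigl(9N-\frac\mu2\Bigr)\le 3b/\rho+0.9N-\frac14\int_0^\Delta\mu .
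\]

We bound the last integral in two ways. From $\Omega(-\Delta)=b+K/2>2b\ge\Omega(-1/2)$ we get $\Delta>1/2$, so that it is at least $16N$. Next, let $\Delta_1=Y^{-1}(K)$. The monotonicity of $e^S\omega(S)$ gives
\[
e^{D(\Delta-\Delta_1)}\ge\frac{\Omega(-\Delta)}{\Omega(-\Delta_1)}=\frac{b+K/2}{b+\theta K}\ge e,
\]
so that the integral is also at least $K(\Delta-\Delta_1)\ge k-j$. Averaging the two bounds, we find
\[
\log|\gamma_kQ_wH^k(u)|\le3b/\rho-1.1N-(k-j)/8 .
\]
Summation over $k>j$ finishes the proof.
\end{proof}

The function $G$ is periodic under $\Lambda$, so that it can be read off from $\tilde F$ in many places. We call \emph{chart} any of the pairs
\[
(\Phi,Z)=(G,\mathrm{id})\qquad\text{or}\qquad(\Phi,Z)=\bigl(\tilde F,\ v\mapsto U(v+\tau)\bigr)\text{ with }\tau\in\Lambda .
\]
In each chart, $\Phi\circ Z=G$ and $|Z'-1|\le4b/J$ on $\Re v>-1/2$.

\begin{lemma}\label{lem:upper}
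Let $(\Phi,Z)$ be a chart, $J|\Re v|\le b/\sqrt\rho$, and $u=Z(v)$. Then the following hold.
\begin{enumerate}
\item If $|\xi|\le\rho^4$ and $t\in\R$, then $|\Phi(u+\xi+it)|\le e^{J\Re v+J\xi+C\rho b}(1+|t|)^{Cb}$.
\item $|Q_w\Phi(u)|\le e^{J\Re v+C\rho b}$.
\item If $0\le\xi\le\rho$ and $|t|\le\rho$, then
$|P^\pm_{J\pm w}\Phi(u\mp\xi+it)|\le e^{J\Re v\mp J\xi-(w-N)\xi+C\rho b}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $k\in\mathcal I$, we have $|kD-J|(|\Re v|+|\xi|)\le C\rho b$ by \eqref{eq:sizes}. For $\Phi=G$, the claim now follows from Lemma~\ref{lem:coeff}. For $\Phi=\tilde F$, we use in addition that $|H|^k=e^{kDR}$ and
\[
JR(u+\xi+it)\le J\Re v+J\xi+C\rho b+Cb\log(1+|t|),
\]
by \eqref{eq:L} and Lemma~\ref{lem:U}(iii).

(ii) We insert (i) into \eqref{eq:Q} on the imaginary axis and use \eqref{eq:M} and \eqref{eq:tails}.

(iii) We apply \eqref{eq:P} with $\eta=\xi+\rho^4$. Then $\Phi$ is evaluated on the vertical line through $u\pm\rho^4$, where (i) applies, and $|1/\zeta|\le\rho^{-4}$. The claim follows from \eqref{eq:kappa} and \eqref{eq:tails}.
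\end{proof}

The next lemma transfers a lower bound from one chart to another, at the price of a wider window.

\begin{lemma}\label{lem:transfer}
Let $(\Phi_1,Z_1)$ and $(\Phi_2,Z_2)$ be charts, $J|\Re v|\le b/\sqrt\rho$, $u_1=Z_1(v)$, $u_2=Z_2(v)$, and $w\in\{N,4N\}$. Then
\[
|Q_w\Phi_1(u_1)|\le e^{C\rho b}\max_{|t|\le\rho}|Q_{w+3N}\Phi_2(u_2+it)|+e^{-cb/\rho}.
\]
\end{lemma}
\begin{proof}
For $|\zeta|\le2\rho$, let $\sigma(\zeta)=Z_1(Z_2^{-1}(u_2+\zeta))-u_1$. Then
\[
\Phi_1(u_1+\sigma(\zeta))=\Phi_2(u_2+\zeta),\qquad |\sigma'-1|\le Cb/J,\qquad|\sigma(\zeta)-\zeta|\le C\rho b/J .
\]
In the integral \eqref{eq:Q} for $Q_w\Phi_1(u_1)$ along the imaginary axis, we replace the segment $[-i\rho,i\rho]$ by its image under $\sigma$ and two short segments joining the endpoints. By Lemma~\ref{lem:upper}(i), \eqref{eq:M}, and \eqref{eq:tails}, these two segments and the two infinite rays contribute at most $e^{-cb/\rho}$. Here and below, this error absorbs the factor $e^{J\Re v}\le e^{b/\sqrt\rho}$. What remains is
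\[
\int_{-i\rho}^{i\rho}\Phi_2(u_2+\zeta)\,M_w(\sigma(\zeta))\sigma'(\zeta)\,d\zeta .
\]
For $|\xi|,|t|\le\rho$ and $\zeta=\xi+it$, \eqref{eq:M} and $N\le J$ give
\begin{equation}\label{eq:Msigma}
|M_w(\sigma(\zeta))\sigma'(\zeta)|\le e^{-J\xi+(w+N)|\xi|-Nt^2/8+C\rho b}.
\end{equation}
With $w'=w+3N$, we split
\[
\Phi_2=Q_{w'}\Phi_2+P^-_{J-w'}\Phi_2+P^+_{J+w'}\Phi_2 .
\]
By \eqref{eq:Msigma}, the first summand contributes at most the first term in the claim.

For the second summand, we replace the path by the other three sides of the rectangle $0\le\xi\le\rho$, $|t|\le\rho$. For the third, we do the same with $-\rho\le\xi\le0$. By Lemma~\ref{lem:upper}(iii) and \eqref{eq:Msigma}, the integrand is in both cases at most
\[
e^{J\Re v-N|\xi|-Nt^2/8+C\rho b}.
\]
On the new paths we have $|\xi|=\rho$ or $|t|=\rho$. Since $\rho^2N\ge b/\rho$, both contributions are at most $e^{-cb/\rho}$.
\end{proof}

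\section{Counting the terms of polynomials}\label{sec:poly}

Let $r$ be the number of frequencies of $F$ in $(J-8N,J+8N)$, and put $T_w=Q_wF$. Each $T_w$ has at most $r$ frequencies. By Lemma~\ref{lem:trunc}, we may replace $Q_w\tilde F$ by $T_w$ in Lemmas~\ref{lem:upper}(ii) and \ref{lem:transfer}.

We first show that, for small $r$, the sum $T_{7N}$ is large near every point of the curve $R=0$.

\begin{lemma}\label{lem:lower}
We have $r\ge1$. If $r\le\rho^2b$, then for every $v$ with $\Re v=0$ there is a point $u$ with
\[
|T_{7N}(u)|\ge e^{-C\rho b},\qquad|\Im(u-U(v))|\le3\rho,\qquad-Cb\le J\Re(u-U(v))\le C\rho b .
\]
\end{lemma}
\begin{proof}
The sum $Q_NG$ has period $2\pi i/D$ and coefficient $\gamma_j=1$ at frequency $J$. Hence $|Q_NG(v_0)|\ge1$ for some $v_0$ on the imaginary axis. Since $D\ge1$, we may take $|v_0-v|\le\pi$. By Lemma~\ref{lem:U}(ii), there is a $\tau\in\Lambda$ with
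\[
y=\Re U(v+\tau)-\Re U(v_0+\tau)\ge0 ,
\]
and $Jy\le2\pi b$ by Lemma~\ref{lem:U}(i).

We apply Lemma~\ref{lem:transfer} at $v_0$, from the chart $(G,\mathrm{id})$ to the chart of $\tau$. It provides a point on the segment $U(v_0+\tau)+i[-\rho,\rho]$ where $|T_{4N}|\ge e^{-C\rho b}$. In particular, $r\ge1$.

Now let $r\le\rho^2b$. That point and the segment $U(v+\tau)-y+i[-\rho,\rho]$ lie in a common vertical segment of length $8$. Since $(C/\rho)^r\le e^{\rho b}$, Fact~\ref{fact:TN} yields a point
\[
u'=U(v+\tau)-y+it'\quad\text{with}\quad|t'|\le\rho,\quad|T_{4N}(u')|\ge e^{-C\rho b}.
\]
Write $u'=U(v'+\tau)$. By Lemma~\ref{lem:U}(i),
\[
v'=v-y+it'+O(\rho b/J),\qquad U(v')=U(v)-y+it'+O(\rho b/J).
\]
In particular, $J|\Re v'|\le Cb$. A second application of Lemma~\ref{lem:transfer}, at $v'$ and from the chart of $\tau$ to that of $0$, gives the required point on $U(v')+i[-\rho,\rho]$.
\end{proof}

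To the left of the curve $R=0$, the same sum is small. For small $r$, the two estimates are compatible only if the curve is nearly vertical.

\begin{lemma}\label{lem:flat}
If $r\le\rho^2b$, then $d\epsilon(S)\le C\rho b$.
\end{lemma}
\begin{proof}
Let $\phi(t)=\Re\chi(it)=\Re U(it)$. For $s>0$, Lemma~\ref{lem:U}(i) and Fact~\ref{fact:BMO}(ii) give
\[
\beta(S+Ds)\le2\sup_{\Re v\ge s}|\chi'(v)|\le C\|\phi\|_*/s .
\]
Hence $d\epsilon(S)\le CJ\|\phi\|_*$. We put $\alpha=\min\{\|\phi\|_*/2,\ b/J\}$ and show that $J\alpha\le C\rho b$. As $C\rho<1$, the minimum is then attained by its first entry, and the lemma follows.

We may assume $J\alpha\ge\rho b$. Since $\phi$ is periodic and $|\phi'|\le2b/J$, there is a shortest interval $I$ with mean oscillation at least $\alpha$, and $|I|\ge\rho/2$. The mean oscillation equals $\alpha$ on $I$ and is at most $\alpha$ on its subintervals.

The positive part of $\phi-\phi_I$ has mean $\alpha/2$ on $I$. Values below $\alpha/4$ contribute at most $\alpha/4$ to this mean. By Fact~\ref{fact:BMO}(i), values above $8C_1\alpha$ contribute at most $\alpha/8$. Thus
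\[
E=\{t\in I:\ \alpha/4\le\phi(t)-\phi_I\le8C_1\alpha\}\quad\text{satisfies}\quad|E|\ge|I|/(64C_1).
\]
We choose $t_0\in I$ with $\phi(t_0)=\phi_I$ and take the point $u$ from Lemma~\ref{lem:lower} for $v=it_0$. For $t\in E$, let $u_t=\Re u+i\Im U(it)$. Then $u_t=U(it)-y_t$ with a real $y_t$ satisfying
\[
J\alpha/4-C\rho b\le Jy_t\le Cb.
\]
By \eqref{eq:L}, $JR(u_t)=-Jy_t+O(\rho b)$. Lemma~\ref{lem:upper}(ii) now gives
\[
|T_{7N}(u_t)|\le e^{-J\alpha/4+C\rho b}\qquad(t\in E).
\]
The derivative of $t\mapsto\Im U(it)$ lies in $[1/2,2]$. So the points $u_t$ form a set of measure at least $|E|/2$, which lies together with $u$ in a vertical segment of length at most $2|I|+6\rho\le14|I|$. By Fact~\ref{fact:TN},
\[
e^{-C\rho b}\le|T_{7N}(u)|\le C^{r}e^{-J\alpha/4+C\rho b}.
\]
Since $r\le\rho^2b$, we conclude that $J\alpha\le C\rho b$.
\end{proof}

We now fix $\rho$ small enough for all of the above and set $\delta=\rho^{10}/6$.

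\begin{theorem}\label{thm:window}
For every real $a$ with $d/2\le a<d$, there is a $y>0$ such that $f$ has at least $\delta y$ exponents $n$ with $a<n/m\le a+y$.
\end{theorem}
\begin{proof}
We claim that $r\ge\rho^2b/3$, and may assume $r\le\rho^2b$ for this. Lemmas~\ref{lem:omega} and \ref{lem:flat} then give $b\le e\rho^{-2}+C\rho b$, so that $b\le3\rho^{-2}$. The claim follows since $r\ge1$.

Put $y=2(j-a)$. By \eqref{eq:sizes}, the $r$ frequencies come from exponents $n$ with $|n/m-j|<j-a$, and $b=D\theta(j-a)\ge\theta y/2$. Thus $r\ge\rho^2\theta y/6=\delta y$.
\end{proof}

\section{Counting the terms of rational functions}\label{sec:rat}

We use two standard results on curves. The first is due to Brownawell \& Masser (1986) and Voloch (1985); see also Zannier (1993).

\begin{fact}\label{fact:BM}
Let $\mathcal S$ be a finite set of at least two places of a function field of genus $\mathfrak g$ over $\C$. Let $u_1+\dots+u_k=0$, where the $u_i$ are nonzero, have all their zeros and poles in $\mathcal S$, and no proper nonempty subsum vanishes. Then for all $i,i'$
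\[
\deg(u_i/u_{i'})\le\tfrac12(k-1)(k-2)(2\mathfrak g-2+\#\mathcal S).
\]
\end{fact}

\begin{fact}\label{fact:Newton}
Let $A\in\C[x,y]$ be irreducible, with Newton polygon $\Pi$ of area $|\Pi|>0$. Let $\mathfrak g$ be the genus of the function field of $A=0$, and $\mathcal S$ the set of zeros and poles of $x$ and $y$. Then the following hold.
\begin{enumerate}
\item $2\mathfrak g-2+\#\mathcal S\le2|\Pi|$.
\item The degree of $x^sy^t$ is the length of the range of $(p,q)\mapsto sq-tp$ on $\Pi$.
\end{enumerate}
\end{fact}
\begin{proof}
The genus is at most the number of interior lattice points of $\Pi$ (Baker 1893). By the Newton--Puiseux algorithm, $\#\mathcal S$ is at most the number of lattice points on its boundary. Pick's formula gives (i). Claim (ii) is clear for powers of $x$, and the general case follows by a unimodular change of monomials.
\end{proof}

\begin{theorem}\label{thm:rat}
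Let $g,h\in\C(x)$ be nonconstant, with $h$ not of the form $\mu(ax^k+bx^{-k})$ for a M\"obius transformation $\mu$. Suppose that $f=g\circ h=f_1/f_2$, where $f_1,f_2\in\C[x]$ have at most $\ell$ terms each. Then $\deg g\le(2\ell^2-1)(2\ell^2-2)$.
\end{theorem}
\begin{proof}
Write $h=h_1/h_2$ in lowest terms and $m=\deg h$. The polynomial $h_1(x)h_2(y)-h_1(y)h_2(x)$ has degree $m$ in each variable, no factor involving only one variable, and $m$ distinct roots $y$ over $\C(x)$.

Suppose that all its irreducible factors have Newton polygons of area zero. Then each defines a curve parametrized by $(c_1z^s,c_2z^t)$, with coprime $s,t$. Comparing degrees in $h(c_1z^s)=h(c_2z^t)$ gives $|s|=|t|=1$. So all $m$ roots have the form $\gamma x^{\pm1}$, and they form a group with fixed field $\C(h)$. This field is $\C(x^m)$ if no root involves $x^{-1}$, and otherwise $\C(x^k+\gamma^kx^{-k})$ with $k=m/2$. Both cases are excluded.

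Thus some irreducible factor $A$ has a Newton polygon $\Pi\subseteq[0,m]^2$ of positive area. In the function field of $A=0$ we have $f(x)=f(y)$, that is,
\[
f_1(x)f_2(y)-f_2(x)f_1(y)=0 .
\]
We expand the left hand side into at most $2\ell^2$ monomials, without collecting terms, and partition them into minimal vanishing subsums of sizes $k_1,k_2,\ldots\ge2$.

Let a constant multiple of $x^sy^t$ be the quotient of two monomials in the $i$th subsum. The two Facts give
\[
W=\deg(x^sy^t)\le(k_i-1)(k_i-2)|\Pi| .
\]
The linear map $(p,q)\mapsto(p,sq-tp)$ has determinant $s$ and sends $\Pi$ into a rectangle with sides $m$ and $W$. Hence $|s|\,|\Pi|\le mW$, and $|s|\le(k_i-1)(k_i-2)m$. So the exponents of $x$ in the $i$th subsum span a closed interval of at most this length.

Let $I$ be a connected component of the union of these intervals. Then
\[
|I|\le\sum_i(k_i-1)(k_i-2)\,m\le(2\ell^2-1)(2\ell^2-2)\,m .
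\]
Let $f_1^I$ and $f_2^I$ consist of the terms of $f_1$ and $f_2$ with exponents in $I$; they are not both zero. The monomials whose exponent of $x$ lies in $I$ form a union of vanishing subsums. Therefore $f_1^I(x)f_2(y)=f_2^I(x)f_1(y)$, and so $f_1^I(x)=f_2^I(x)f(y)=f_2^I(x)f(x)$. It follows that $f=f_1^I/f_2^I$. After cancelling a power of $x$, we find $m\deg g=\deg f\le|I|$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(i) By Remark~\ref{rem:normal}, we may assume \eqref{eq:normal}. For $d/2\le a\le d$, let $\nu(a)$ be the number of exponents of $f=g\circ h$ greater than $am$, and $\varphi(a)=\nu(a)-\delta(d-a)$. We have to show that $\varphi\ge0$.

This function is continuous from the right, has finitely many downward jumps, and is strictly increasing between them. So it attains its minimum, and there is a largest point $a$ where it does. Suppose that $\varphi(a)<0$. Then $a<d$, and we take $y$ from Theorem~\ref{thm:window}. If $a+y\le d$, then $\varphi(a+y)\le\varphi(a)$, contrary to the choice of $a$. If $a+y>d$, then $\nu(a)\ge\delta y>\delta(d-a)$, contrary to $\varphi(a)<0$.

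(ii) If $h$ has at least two nonconstant terms, we apply (i) with $g$ the $(k-1)$st iterate. Otherwise $h=ax^m+b$ with $b\ne0$, and $h\circ h$ has $m\ge2$ nonconstant terms. We then apply (i) to the inner polynomial $h\circ h$, with $g$ the $(k-2)$nd iterate.

(iii) follows from Theorem~\ref{thm:rat}.
\end{proof}

\begin{open}\leavevmode
\begin{itemize}
\item What is the best constant in the bound $d=O(\ell)$? Is there an algebraic proof with a reasonable one?
\item For rational functions, the order of the optimal bound lies between $\ell$ and $\ell^4$. Is it linear as well?
\end{itemize}
\end{open}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

H. F. Baker (1893). Examples of the application of Newton's polygon to the theory of singular points of algebraic functions. \emph{Trans. Cambridge Philos. Soc.} 15, 403--450.

W. D. Brownawell \& D. W. Masser (1986). Vanishing sums in function fields. \emph{Math. Proc. Cambridge Philos. Soc.} 100, 427--434.

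C. Fuchs, V. Mantova \& U. Zannier (2018). On fewnomials, integral points, and a toric version of Bertini's theorem. \emph{J. Amer. Math. Soc.} 31, 107--134.

C. Fuchs \& U. Zannier (2012). Composite rational functions expressible with few terms. \emph{J. Eur. Math. Soc.} 14, 175--208.

J. B. Garnett (1981). \emph{Bounded Analytic Functions}. Academic Press.

G. Haj\'os (1953). Solution of Problem 41 (Hungarian). \emph{Mat. Lapok} 4, 40--41.

F. John \& L. Nirenberg (1961). On functions of bounded mean oscillation. \emph{Comm. Pure Appl. Math.} 14, 415--426.

D. Kreso \& R. F. Tichy (2015). Functional composition of polynomials: indecomposability, Diophantine equations and lacunary polynomials. arXiv:1503.05401.

F. L. Nazarov (1993). Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. \emph{Algebra i Analiz} 5(4), 3--66. English translation: \emph{St. Petersburg Math. J.} 5 (1994), 663--717.

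P. Tur\'an (1947). On the gap-theorem of Fabry. \emph{Hungarica Acta Math.} 1, 21--29.

J. F. Voloch (1985). Diagonal equations over function fields. \emph{Bol. Soc. Brasil. Mat.} 16, 29--39.

U. Zannier (1993). Some remarks on the $S$-unit equation in function fields. \emph{Acta Arith.} 64, 87--98.

U. Zannier (2007). On the number of terms of a composite polynomial. \emph{Acta Arith.} 127, 157--167.

U. Zannier (2008). On composite lacunary polynomials and the proof of a conjecture of Schinzel. \emph{Invent. Math.} 174, 127--138.

\endgroup
\end{document}
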